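\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Av}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local Times of Skorohod Integral Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_t=\delta(u\one_{[0,t]})$ be the Skorohod integral process of an integrand $u$ in the Sobolev space $\LL^{k,p}$. We determine the values of $k\geq1$ and $2\leq p<\infty$ for which $Y$ always has a local time. If $u\in\LL^{2,2}$, the local time exists and is the $L^1$ limit of sums of rescaled Brownian local times. On the other hand, for every $p$, a generic element of $\LL^{1,p}$ gives an almost surely singular occupation measure. This happens even for processes with H\"older continuous paths and strictly increasing quadratic variation. Both results start from the approximation of Skorohod integrals by products of forward and backward martingales, due to Peccati, Thieullen and Tudor.

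\textbf{Running title --} Local times of Skorohod integrals
\end{abstract}

\section{Introduction}

Let $X=\{X_t:t\in[0,1]\}$ be a standard Brownian motion on its canonical space $(\Omega,\F,\PP)$. We are interested in the time spent in sets of Lebesgue measure zero by a \textit{Skorohod integral process}
\begin{equation}
Y_t=Y^u_t=\delta(u\one_{[0,t]}),\qquad t\in[0,1]. \label{Y}
\end{equation}
The integrand $u$ need not be adapted, and belongs to one of the Sobolev spaces $\LL^{k,p}$ of Malliavin calculus. As soon as $u\in\LL^{1,2}$, the process $Y$ has quadratic variation $\int_0^tu_s^2ds$ (see Nualart and Pardoux (1988)). Its natural occupation measure is therefore
\begin{equation}
\nu(A)=\int_0^1\one_A(Y_t)\,u_t^2\,dt, \label{nu}
\end{equation}
and we say that $Y$ \textit{has a local time} if $\nu$ is a.s. absolutely continuous.

For adapted $u$ this always holds, by Tanaka's formula. For anticipating $u$ that argument is not available, and the examples of Barlow and Imkeller (1992) show that the paths of $Y$ can be quite unlike those of a martingale. The existence of a local time was studied in the second Wiener chaos by Imkeller (1992), who gave an integral criterion. Imkeller (1993) obtained a continuous local time when the singular values of the kernel lie in $\ell^\alpha$ for some $\alpha<1/3$. Imkeller and Nualart (1994) proved a general criterion by integration by parts. It involves two Malliavin derivatives of $Y$ and so, in general, three of $u$. As far as we know, it has remained open on which spaces $\LL^{k,p}$ a local time always exists, and in particular whether it does on the basic space $\LL^{1,2}$.

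Our purpose is to answer this question. We shall prove that, for $k\geq1$ and $2\leq p<\infty$,
\begin{equation*}
Y^u\text{ has a local time for every }u\in\LL^{k,p}\quad\Longleftrightarrow\quad k\geq2 .
\end{equation*}
The positive statement (Theorem \ref{T1}) needs only $u\in\LL^{2,2}$. The negative one (Theorem \ref{T2}) holds in a strong form: in the sense of Baire, most integrands in $\LL^{1,p}$ make $\nu$ purely singular.

We start from an idea of Peccati, Thieullen and Tudor (2006), who build on Tudor (2004). They condition the integrand, on each interval of a partition, on the noise outside that interval. This approximates $Y$ by sums of products of forward and backward martingales. Inside one interval, such a product is a Brownian motion multiplied by an independent coefficient. Our problem is thus reduced to a question of stability: does the Brownian local time survive the addition of a small Skorohod integral? It does if the integrand is small in $\LL^{2,2}$, and it may not if the integrand is small in $\LL^{1,p}$.

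Several classical ideas enter the proofs. For stability we combine the $L^2$ method of Berman (1969) with transversality, as in Peres and Schlag (2000), applied along lines of the Wiener space in the manner of Bouleau and Hirsch (1991). For instability we use martingales summed in the wrong order, as in the theory of rearranged orthogonal series (see Olevskii (1975)). Singularity is detected by a lacunary sum, as for Riesz products. The passage back to Skorohod integrals uses fast oscillations, in the spirit of Alberti (1991). The step that we believe to be new is a nested stopping procedure, in which one and the same noise biases the occupation measure at a large number of scales.

The paper is organized as follows. Section 2 fixes the notation and recalls the approximation just described. Section 3 proves the existence of local times. In Section 4 we construct a small perturbation that makes the Brownian occupation measure nearly singular, and in Section 5 we deduce the generic singularity in $\LL^{1,p}$.

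\section{Notation and preliminaries}

We write $|A|$ for Lebesgue measure and $X(h)$ for the Wiener integral of $h\in L^2([0,1])$. The Malliavin derivative is $D$, and $D_hF=\langle DF,h\rangle$. The space $\mathbb{D}^{k,p}$ has the norm given by $\|F\|_{k,p}^p=\sum_{j\leq k}\E\|D^jF\|^p$, and the norm of $\LL^{k,p}=L^p([0,1];\mathbb{D}^{k,p})$ is denoted in the same way. A random variable is \textit{smooth} if it is a function of finitely many $X(h)$, bounded together with all its derivatives. We use the following standard facts (see Nualart (2006, Chapter 1)):
\begin{align}
\E\,\delta(u)^2&\leq\|u\|_{1,2}^2, && u\in\LL^{1,2}, \label{iso}\\
\delta(Fh)&=FX(h)-D_hF, && F\in\mathbb{D}^{1,2}, \label{ip}\\
D_h\delta(u)&=\langle u,h\rangle+\delta(D_hu), && u\in\LL^{2,2}. \label{comm}
\end{align}
The inequalities of Meyer and H\"older also give
\begin{equation}
\E|Y_t^u-Y_s^u|^p\leq C_p|t-s|^{p/2-1}\|u\|_{1,p}^p. \label{meyer}
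\end{equation}
All processes are taken in jointly measurable versions.

For a measurable path $y$ on $[0,1]$, let $\mu_y(A)=|\{t:y_t\in A\}|$. For a finite measure $\mu$ on $\R$, we set
\begin{equation*}
\alpha(\mu)=\inf_{A\text{ Borel}}\{\mu(A^c)+|A|\}.
\end{equation*}
The functional $\alpha$ is subadditive, is at most $\mu(\R)$, and vanishes exactly on singular measures. It is also the infimum of $\int(1-f)d\mu+\int f\,dx$ over continuous $f:\R\to[0,1]$ with compact support. Hence $y\mapsto\alpha(\mu_y)$ is upper semicontinuous for convergence in measure.

\medskip

Now let $\pi$ be a partition of $[0,1]$ into intervals $J=[a,b]$, and let $\F_{J^c}$ be generated by the increments of $X$ outside $J$. As in Peccati, Thieullen and Tudor (2006), put
\begin{equation}
u^\pi=\sum_{J\in\pi}F_J\one_J,\qquad F_J=\frac1{|J|}\int_J\E[u_s\mid\F_{J^c}]\,ds. \label{upi}
\end{equation}
The map $u\mapsto u^\pi$ is a contraction of $\LL^{k,p}$, and $u^\pi\to u$ in $\LL^{k,p}$ as the mesh $|\pi|$ tends to zero. Since $DF_J$ vanishes on $J$, formula (\ref{ip}) gives
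\begin{equation}
Y^{u^\pi}_t-Y_a^{u^\pi}=F_J\,(X_t-X_a),\qquad t\in J. \label{frozen}
\end{equation}
By Lemma 2 of that paper, $F_J$ is a limit of sums of products $G_1G_2$, where $G_1$ depends on the increments before $a$ and $G_2$ on those after $b$. Thus (\ref{frozen}) is a limit of sums of forward martingales $G_1(X_t-X_a)$, each multiplied by a backward martingale which is constant on $J$.

Finally, $X^J_t=|J|^{-1/2}(X_{a+|J|t}-X_a)$ is a Brownian motion independent of $\F_{J^c}$. Let $v\in\LL^{k,2}$. Once the noise outside $J$ is frozen, $\widetilde v_t=v_{a+|J|t}$ is a functional of $X^J$. Denote by $\delta^J$ and $\|\cdot\|_{k,2;J}$ the Skorohod integral and the norm relative to $X^J$. Fubini's theorem and scaling give
\begin{equation}
Y^v_{a+|J|t}-Y^v_a=|J|^{1/2}\delta^J(\widetilde v\one_{[0,t]}),\qquad
\E\|\widetilde v\|_{k,2;J}^2\leq\frac1{|J|}\int_J\|v_t\|_{k,2}^2dt. \label{blow}
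\end{equation}

\section{Existence of local times}

Let $L_J$ be the local time of $X-X_a$ over $J=[a,b]$. Given $u$ and $\pi$, define
\begin{equation*}
\ell^\pi(x)=\sum_{J\in\pi:\,F_J\neq0}|F_J|\,L_J\Big(\frac{x-Y_a}{F_J}\Big).
\end{equation*}

\begin{theorem}\label{T1}
Let $u\in\LL^{2,2}$. Then the measure $\nu$ in (\ref{nu}) has a.s. a density $\ell$, and
\begin{equation*}
\lim_{|\pi|\to0}\E\int_\R|\ell(x)-\ell^\pi(x)|\,dx=0.
\end{equation*}
\end{theorem}

\textbf{Remark --} A square integrable process with values in a finite sum of Wiener chaoses belongs to $\LL^{2,2}$. Hence every Skorohod integral process of finite chaos has a local time, whatever its kernels.

\medskip

We need two auxiliary results. For a dyadic interval $I=[a,b]$, let $h_I=|I|^{-1/2}\one_I$, and let $I^*$ be the set of points of $[0,1]$ within distance $3|I|$ of $I$. Let $\mathcal{G}_I$ be generated by the $X(f)$ with $f\perp h_I$. Given $w\in\LL^{2,2}$ and $Z=Y^w$, put
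\begin{equation*}
\overline w_I=\frac1{|I|}\int_Iw_s\,ds,\qquad \widehat w_I=\E[\overline w_I\mid\mathcal{G}_I],
\end{equation*}
and, for $t\in I^*\setminus(a,b)$,
\begin{equation*}
R_I(t)=D_{h_I}(Z_t-Z_a)-|I|^{1/2}\,\widehat w_I\one_{\{t\geq b\}}.
\end{equation*}
We set $R_I(t)=0$ for $t\in(a,b)$. The point of the next lemma is that these errors are summable over \textit{all} scales.

\begin{lemma}\label{L1}
There is an absolute constant $C$ such that
\begin{equation*}
\sum_I\Big\{|I|\,\E(\overline w_I-\widehat w_I)^2+\sup_{t\in I^*}\E R_I(t)^2\Big\}\leq C\|w\|_{2,2}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $q_I=\int_{I^*}\|D_{h_I}w_s\|_{1,2}^2ds$. The Gaussian Poincar\'e inequality in the variable $X(h_I)$ gives $|I|\,\E(\overline w_I-\widehat w_I)^2\leq q_I$. By (\ref{comm}),
\begin{equation*}
R_I(t)=\begin{cases}-\delta(\one_{[t,a]}D_{h_I}w),&t\leq a,\\ |I|^{1/2}(\overline w_I-\widehat w_I)+\delta(\one_{[a,t]}D_{h_I}w),&t\geq b.\end{cases}
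\end{equation*}
Hence $\E R_I(t)^2\leq4q_I$, by (\ref{iso}).

Now fix $s$. Each generation contains at most eight intervals with $s\in I^*$, and $\langle h_I,h_{I'}\rangle\leq2^{-j/2}$ when the generations of $I$ and $I'$ differ by $j$. By Schur's test,
\begin{equation*}
\sum_{I:\,s\in I^*}\|\langle g,h_I\rangle\|^2\leq50\|g\|^2
\end{equation*}
for every square integrable function $g$ with values in a Hilbert space. Apply this to $g=Dw_s$, with values in $\mathbb{D}^{1,2}$, and integrate in $s$. We obtain $\sum_Iq_I\leq50\|w\|^2_{2,2}$.
\end{proof}

\begin{proposition}\label{P1}
For $x>0$, let $\omega(x)$ be the supremum of $\E\|\mu_{X+Y^w}-\mu_X\|_{TV}$ over $\|w\|_{2,2}\leq x$. Then $\omega(x)\to0$ as $x\to0$.
\end{proposition}

\begin{proof}
\textit{Step 1: good times.} Let $\gamma$ be the standard Gaussian density. Partition $\R$ into the intervals $S=\pm[\sqrt{2j},\sqrt{2j+2})$, $j\geq0$. On each of them $\gamma$ varies by a factor at most $e$, and $\sum_S\sup_S\gamma<\infty$.

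Given $I$, regard a random variable $\Phi$ as a function of $\zeta=X(h_I)$ and of the independent data $\mathcal{G}_I$. Let $\mathcal{M}_I\Phi$ be the supremum of the Lebesgue averages of $|\Phi|$ in the variable $\zeta$, over the intervals that contain $\zeta$ and lie in one $S$. The Hardy--Littlewood inequality gives $\E(\mathcal{M}_I\Phi)^2\leq C\E\Phi^2$.

Fix $0<\eta\leq1/8$. Let $\mathcal{T}$ be the random set of times $t$ such that $|Z_t|\leq\eta$ and, for every $I$ with $t\in I^*$,
\begin{equation*}
|\overline w_I|\leq\eta,\qquad|\overline w_I-\widehat w_I|\leq\eta,\qquad\mathcal{M}_I(R_I(t))\leq\eta|I|^{1/2}.
\end{equation*}
The condition on $Z_t$ is controlled by (\ref{iso}), and the one on $\overline w_I$ by the Hardy--Littlewood maximal function of $w$ in time. For the last two we use Chebyshev's inequality, Lemma \ref{L1} and $|I^*|\leq7|I|$. Altogether,
\begin{equation}
\E|[0,1]\setminus\mathcal{T}|\leq C\eta^{-2}\|w\|_{2,2}^2. \label{bad}
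\end{equation}

\textit{Step 2: pairs of good times.} Fix $s<t$, and let $I$ be a longest dyadic interval contained in $[s,t]$. Then $|I|>(t-s)/4$ and $s,t\in I^*$. We have $X_t-X_s=|I|^{1/2}(\zeta-\zeta_0)$, where $\zeta_0$ is a $\mathcal{G}_I$-measurable Gaussian variable, non-degenerate for a.e. $(s,t)$.

Freeze $\mathcal{G}_I$. The variable $\varphi=(X+Z)_t-(X+Z)_s$ belongs to $\mathbb{D}^{1,2}$. It therefore has a version which is absolutely continuous in $\zeta$, with derivative
\begin{equation*}
|I|^{1/2}(1+\widehat w_I)+R_I(t)-R_I(s).
\end{equation*}
Let $r\leq\eta$, and let $A$ be the set of values of $\zeta$ for which $s,t\in\mathcal{T}$ and $|\varphi|\leq r$. Between two points of $A\cap S$, the average of the derivative is at least $(1-4\eta)|I|^{1/2}$. Hence $|A\cap S|\leq2r(1-4\eta)^{-1}|I|^{-1/2}$. Moreover $|\zeta-\zeta_0|\leq3\eta|I|^{-1/2}$ on $A$. It follows that
\begin{equation*}
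\frac1{2r}\PP(s,t\in\mathcal{T},\,|\varphi|\leq r)\leq k_\eta(s,t):=\frac{\E\,\Gamma(\zeta_0,3\eta|I|^{-1/2})}{(1-4\eta)|I|^{1/2}},
\end{equation*}
where $\Gamma(z,\varepsilon)=\sum_S\sup\{\gamma(y):y\in S,\ |y-z|\leq\varepsilon\}$ and $\sup\varnothing=0$.

The function $\Gamma$ is bounded, and tends to $\gamma(z)$ as $\varepsilon\to0$ for a.e. $z$. Thus $k_\eta(s,t)\leq C(t-s)^{-1/2}$, and $k_\eta(s,t)\to(2\pi(t-s))^{-1/2}$ as $\eta\to0$. If $L$ is the local time of $X$ over $[0,1]$, dominated convergence gives
\begin{equation}
\kappa(\eta):=2\iint_{s<t}k_\eta(s,t)\,ds\,dt\longrightarrow\iint_{[0,1]^2}\frac{ds\,dt}{\sqrt{2\pi|t-s|}}=\E\int_\R L(x)^2dx. \label{kappa}
\end{equation}

Let $\mu$ be the occupation measure of $X+Z$ restricted to $\mathcal{T}$. For $r\leq\eta$,
\begin{equation*}
\E\|\mu*r^{-1}\one_{[0,r]}\|_{L^2}^2=r^{-2}\int_0^r\E(\mu\otimes\mu)\{|x-y|\leq r'\}\,dr'\leq\kappa(\eta).
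\end{equation*}
By Plancherel's theorem and Fatou's lemma, $\mu$ has a density whose squared norm in $L^2(\Omega\times\R)$ is at most $\kappa(\eta)$.

\textit{Step 3: conclusion.} Let $0\neq w_n\to0$ in $\LL^{2,2}$, and take $\eta_n=\|w_n\|_{2,2}^{1/2}$. Denote by $\ell_n$ the densities found in Step 2. The quantity (\ref{bad}) tends to zero, and $Y^{w_n}\to0$ in $L^2([0,1]\times\Omega)$. Testing against products of bounded random variables and compactly supported Lipschitz functions, we see that $\ell_n\to L$ weakly in $L^2(\Omega\times\R)$. By (\ref{kappa}), the convergence is strong.

Since $\int\ell_n\leq1=\int L$, we have $\E\int|\ell_n-L|\leq2\E\int(L-\ell_n)^+$, which tends to zero by dominated convergence. One more use of (\ref{bad}) ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $J=[a,b]\in\pi$, and let $v=u-u^\pi$. By (\ref{frozen}) and (\ref{blow}), on the event $\{F_J\neq0\}$,
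\begin{equation*}
Y_{a+|J|t}=Y_a+F_J|J|^{1/2}\big(X^J_t+\delta^J(F_J^{-1}\widetilde v\one_{[0,t]})\big).
\end{equation*}
The function $\ell^\pi$ is the density of the measure $\nu^\pi$ obtained by deleting the last term and using the weight $F_J^2$ on $J$. Total variation is not changed by an invertible affine map, even a random one. So we may apply Proposition \ref{P1} conditionally on $\F_{J^c}$. Since $\omega\leq2$, we get, for every $x>0$,
\begin{align*}
\E\|\nu-\nu^\pi\|_{TV}&\leq\E\int_0^1|u_t^2-(u^\pi_t)^2|\,dt+\sum_J|J|\,\E\Big[F_J^2\,\omega\Big(\frac{\|\widetilde v\|_{2,2;J}}{|F_J|}\Big);F_J\neq0\Big]\\
&\leq\E\int_0^1|u_t^2-(u^\pi_t)^2|\,dt+\omega(x)\|u\|_{2,2}^2+\frac2{x^2}\|u-u^\pi\|_{2,2}^2 .
\end{align*}
Let $|\pi|\to0$ and then $x\to0$. The singular part of $\nu$ has mass at most $\|\nu-\nu^\pi\|_{TV}$, so both assertions follow.
\end{proof}

\section{Brownian motion and rearranged martingales}

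This section does not involve Malliavin calculus. Let $B$ be a Brownian motion on a bounded interval. A \textit{rearranged martingale over $B$} is a finite sum
\begin{equation}
Z_t=\sum_jd_j\,\frac{|I_j\cap[0,t]|}{|I_j|}. \label{rm}
\end{equation}
Here the $I_j$ are deterministic intervals, which may overlap and come in any order. The $d_j$ are bounded martingale differences for a filtration $(\mathcal{A}_j)$ such that the whole path $B$ is $\mathcal{A}_0$-measurable. Each $d_j$ may be multiplied by the indicator of an event of $\mathcal{A}_{j-1}$. Hence (\ref{rm}) also covers procedures of bounded length in which the next term is chosen in view of the previous ones. The size of $Z$ is measured by
\begin{equation*}
Q_t=\sum_jd_j^2\,|I_j|^{-1}\one_{I_j}(t),
\end{equation*}
which is invariant under Brownian scaling.

\begin{proposition}\label{P2}
For every $q\geq1$ and $\varepsilon>0$, there is a rearranged martingale $Z$ over a standard Brownian motion $B$ on $[0,1]$ such that
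\begin{equation*}
\E\int_0^1Q_t^q\,dt\leq\varepsilon,\qquad\E\,\alpha(\mu_{B+Z})\leq\varepsilon.
\end{equation*}
\end{proposition}

The idea is as follows. By stopping a source of noise at suitable moments, one can give $\sin2\pi(B+Z)$ a small positive mean. Paying for a new source at each scale would cost too much. Instead, the noise used at one scale will be produced by many small copies of the whole procedure, each running at a finer scale. The copies work in rounds, and are correctly biased after each round. It therefore does no harm that the coarser scale decides when they stop.

The bias itself comes from the following estimate.

\begin{lemma}\label{L2}
There are $c_1,v_1>0$ with the following property. Let $\Xi$ be a Brownian bridge on $[0,1]$ from $0$ to $x$, with variance rate $v\geq v_1$, and suppose $|x|\leq2\sqrt v$. Then $\E|\int_0^1\sin2\pi\Xi_t\,dt|\geq c_1/\sqrt v$.
\end{lemma}

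\begin{proof}
Let $a=0.99$. For $s,t\in[a,1]$, the variance of $\Xi_t-\Xi_s$ is at least $v|t-s|/2$. Hence
\begin{equation*}
\E\Big|\int_a^1e^{2\pi i\Xi_t}dt\Big|^2\leq\frac{2(1-a)}{\pi^2v}.
\end{equation*}
Let $\beta$ be a standard Brownian motion. By It\^o's formula,
\begin{equation*}
\pi\sqrt v\int_0^a\sin(2\pi\sqrt v\beta_t)\,dt=N_a+O(v^{-1/2}),\qquad N=\int_0^\cdot\cos(2\pi\sqrt v\beta_t)\,d\beta_t .
\end{equation*}
As $v\to\infty$, we have $\langle N\rangle_t\to t/2$ and $\langle N,\beta\rangle_t\to0$ in probability. By the martingale central limit theorem, $(\beta_a,N_a)$ converges in law to a pair of independent centered Gaussian variables, with variances $a$ and $a/2$.

On $[0,a]$, the law of $\Xi/\sqrt v$ has a density with respect to that of $\beta$. This density is a bounded continuous function of $\beta_a$ and of $x/\sqrt v\in[-2,2]$. Consequently, uniformly in $x$,
\begin{equation*}
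\liminf_{v\to\infty}\pi\sqrt v\,\E\Big|\int_0^1\sin2\pi\Xi_t\,dt\Big|\geq\sqrt{a/\pi}-\sqrt{2(1-a)}>0 .
\end{equation*}
\end{proof}

Fix $q\geq1$. Let $m$ be a multiple of $8$, large in terms of $q$ only, and set
\begin{equation*}
M=m^4,\quad\Lambda=m^6,\quad K=m^7,\quad\lambda=\frac{c_1}{20m^3},\quad\eta=(4/5)^{m/8},\quad r_k=M+K-k .
\end{equation*}
Until the end of the next lemma, $B$ is a Brownian motion on $[0,3]$ with variance rate $\Lambda$. We write $\Av[f]=\frac13\E\int_0^3f_t\,dt$.

A \textit{scheme of depth $k$} consists of three objects:
\begin{itemize}
\item a sum $G_k$ of $k$ functions $\sin2\pi nx$, with distinct positive integers $n$;
\item successive partial sums $Z^0=0,Z^1,\dots,Z^{r_k}$ of one rearranged martingale over $B$, the passage from $Z^{r-1}$ to $Z^r$ being called \textit{round} $r$;
\item measurable random sets $N^r\subset[0,3]$.
\end{itemize}
Let $Q^r$ be associated with $Z^r$, and put $a(r)=\frac13\E(Z_3^r)^2$. We require, for every $r$:
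\begin{description}
\item[(a)] $|a(r)-rm|\leq m/4$;
\item[(b)] $B_3+Z^r_3\in\Z$ if $r\geq1$;
\item[(c)] $\Av[\one_{N^r}]\leq16(Mm)^{-2}\{(a(r)-Mm)^2+5km^2\}$;
\item[(d)] $\Av[(1-\one_{N^r})\exp\{-\lambda G_k(B+Z^r)\}]\leq e^{-k\lambda^2/2}$;
\item[(e)] $\Av[(Q^r)^q]^{1/q}\leq qMm\exp\{a(r)/(qMm)+2k/M^2\}$.
\end{description}

\begin{lemma}\label{L3}
A scheme of depth $k$ exists for every $k=0,\dots,K$.
\end{lemma}

\begin{proof}
By a \textit{correction} of $x$ to $\sigma+\Z$ we mean the centered random variable $\xi$, drawn with a fresh uniform variable, such that $x+\xi$ is one of the two neighbours of $x$ in $\sigma+\Z$. We have $|\xi|\leq1$ and $\E\xi^2\leq\mathrm{dist}(x,\sigma+\Z)$.

For $k=0$, take $G_0=0$, $N^r=\varnothing$ and all $I_j=[0,3]$. Each round consists of $3m$ independent fair signs, and the first also contains the correction of $B_3$ to $\Z$. Then $rm\leq a(r)\leq rm+1$ and $Q^r\leq a(r)+1$, so (a)--(e) hold.

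Now suppose that a scheme of depth $k<K$ is given. The notation $a(r)$ will refer to this scheme.

\medskip
\textit{Step 1: a source of noise.} Let $R$ be a multiple of $6$, which will be taken very large. Take $R^2$ independent copies of the scheme. Shrink time by $R^2$ and space by $R$, and lay the copies end to end on $[0,3]$. Their Brownian motions form a new $B$, again with rate $\Lambda$. Each of the three \textit{blocks} $[i-1,i]$ contains $R^2/3$ copies.

Give each copy its own independent uniform variable $U$. For $a(r)\leq\theta<a(r+1)$, set
\begin{equation*}
\rho(\theta)=r+\one\Big\{U<\frac{\theta-a(r)}{a(r+1)-a(r)}\Big\}.
\end{equation*}
Then $\rho$ is nondecreasing and $\E\,a(\rho(\theta))=\theta$. We say that a block is \textit{at level $\theta$} if each of its copies has performed its first $\rho(\theta)$ rounds. Let $W_i^R(\theta,t)$, $t\in[0,1]$, be the perturbation that the copies then produce in block $i$, with time counted from $i-1$.

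We only use levels in the finite set $\Theta=h\Z\cap[0,(r_{k+1}+\frac18)m]$, where $1/h$ is an integer chosen below. For one copy, the variables $Z_3^{\rho(\theta)}$ are centered and uncorrelated with its $B_3$, and their covariance is $3(\theta\wedge\theta')$. The oscillations inside the individual copies are uniformly negligible as $R\to\infty$. By Donsker's theorem, for the uniform norm,
\begin{equation}
\big(B,(W_i^R(\theta,\cdot))_{i,\theta}\big)\ \Longrightarrow\ \big(B,(W_i(\theta,\cdot))_{i,\theta}\big), \label{donsker}
\end{equation}
where $W_1,W_2,W_3$ are independent Brownian sheets, independent of $B$.

\medskip
\textit{Step 2: the new rounds.} If block $i$ is at level $T^i$, put
\begin{equation*}
\Xi^i_t=B_{i-1+t}-B_{i-1}+W_i^R(T^i,t).
\end{equation*}
Let $\Delta^i$ be $\Xi_1^i$ plus the corrections already made in that block. In round $r$, to \textit{adjust block $i$ to $\sigma$} means the following.
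\begin{enumerate}
\item Raise its level to $rm$.
\item Go on raising it by steps $h$, until $\mathrm{dist}(\Delta^i,\sigma+\Z)<\eta$ or the level $rm+m/8$ is reached.
\item Add the correction of $\Delta^i$ to $\sigma+\Z$, attached to the interval $[i-M^{-2},i]$.
\end{enumerate}
Round $r$ of the new scheme, for $1\leq r\leq r_{k+1}$, runs as follows. First adjust block $2$ to $0$. Then compute $P=\int_0^1\sin2\pi\Xi^2_t\,dt$, and draw a fresh variable $V$ uniform on $[0,1/\Lambda]$. Put $\sigma=0$ if $P>V$, and $\sigma=1/2$ otherwise. Finally adjust blocks $1$ and $3$ to $\sigma$.

The copies are independent, each reveals its martingale differences in its own order, and every decision uses only what has been revealed. So we obtain partial sums $\widetilde Z^r$ of a rearranged martingale over $B$. After round $r$, the path $y=B+\widetilde Z^r$ satisfies
\begin{equation}
y_0=0,\qquad y_1,y_2\in\sigma+\Z,\qquad y_3\in\Z . \label{lattice}
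\end{equation}
This proves (b). We set $G_{k+1}(x)=\sin2\pi x+G_k(Rx)$.

If $r\notin[M/2,2M]$, we take $\widetilde N^r=[0,3]$. Then (d) is trivial and (c) follows from (a). Otherwise, $\widetilde N^r$ is the union of the three intervals $[i-M^{-2},i]$ and of the sets $N^{\rho(T^i)}$ of all the copies.

\medskip
\textit{Step 3: the limit model.} The same rules can be applied to the sheets $W_i$. There are finitely many decisions, and in this limit model each has a boundary of probability zero. By (\ref{donsker}), the levels, the corrections, the values of $\sigma$ and the paths $\Xi^i$ converge jointly in law as $R\to\infty$. In this step we work in the limit model, after round $r\geq1$.

A Brownian motion avoids $\sigma+\Z$ during a time $m/8$ with probability at most $(0.7)^{m/8}$, whatever its starting point. We can therefore fix $h$ so small that an adjustment ends at distance $\geq\eta$ from its target with probability at most $\eta$. Each correction then satisfies $\E\xi^2\leq2\eta$.

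Choose $i$ uniformly in $\{1,2,3\}$, take a fresh $U$, and put $A=a(\rho(T^i))$. Since $rm\leq T^i\leq rm+m/8$,
\begin{equation}
\E A=\frac13\sum_{i=1}^3\E T^i,\qquad|A-rm|\leq\frac54m. \label{A}
\end{equation}
The variables $W_i^R(\theta,1)^2$ are uniformly integrable, and $\E W_i(T^i,1)^2=\E T^i$ by optional stopping. By the orthogonality of martingale differences,
\begin{equation}
\frac13\E(\widetilde Z_3^r)^2\longrightarrow a_\infty=\E A+d,\qquad0\leq d\leq2\eta r\leq\frac mM. \label{ainf}
\end{equation}
In particular $|a_\infty-rm|<m/4$, which gives (a) for large $R$.

Next we claim that, if $r\leq2M$,
\begin{equation}
\frac13\sum_{i=1}^3\E\int_0^1\sin2\pi(y_{i-1}+\Xi^i_t)\,dt\geq2\lambda. \label{bias}
\end{equation}
The successive values of $\sigma$ depend only on block $2$ and on the variables $V$. Given these values, the rules for blocks $1$ and $3$ are invariant under $x\mapsto-x$, because $\sigma+\Z$ is symmetric. So $\Xi^1$ and $\Xi^3$ are conditionally symmetric. By (\ref{lattice}), the terms $i=1,3$ vanish.

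The term $i=2$ equals $\E[P\,\mathrm{sign}(P-V)]\geq\E|P|-2/\Lambda$. The level $T^2$ is determined by $B_2-B_1$, by $W_2(\cdot,1)$ and by the uniform variables used for corrections. Given these data, $\Xi^2$ is a Brownian bridge with rate $\Lambda+T^2\in[\Lambda,2\Lambda]$. Its endpoint has second moment $\Lambda+\E T^2\leq2\Lambda$, so it lies in $[-2\sqrt\Lambda,2\sqrt\Lambda]$ with probability at least $1/2$. Lemma \ref{L2} gives $\E|P|\geq c_1/(2\sqrt{2\Lambda})$, and (\ref{bias}) follows.

\medskip
\textit{Step 4: conditions (c), (d) and (e).} We shall show that each holds with strict inequality in the limit $R\to\infty$. There are finitely many rounds, so one large $R$ will do for all of them.

We use the law of large numbers in the following form. Let $\phi^r$ be bounded processes attached to the given scheme. Fix $\theta$, and evaluate $\phi^{\rho(\theta)}$ on each copy of a block. The resulting measure $\phi_t\,dt$ converges weakly, in probability, to Lebesgue measure multiplied by the constant $\Av[\phi^{\rho(\theta)}]$. Since $\Theta$ is finite, the convergence is simultaneous in $\theta$, and can be used at the random levels $T^i$.

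For (c), let $M/2\leq r\leq2M$ and take $\phi^r=\one_{N^r}$. The limit of $\Av[\one_{\widetilde N^r}]$ is at most
\begin{equation*}
M^{-2}+16(Mm)^{-2}\{\E(A-Mm)^2+5km^2\}.
\end{equation*}
By (\ref{A}) and (\ref{ainf}),
\begin{equation*}
\E(A-Mm)^2\leq(a_\infty-Mm)^2+2d\,|a_\infty-Mm|+d^2+\tfrac{25}{16}m^2<(a_\infty-Mm)^2+4m^2 .
\end{equation*}
This gives (c) at depth $k+1$.

For (d), let again $M/2\leq r\leq2M$. Every copy has then performed at least one round. Recall (\ref{lattice}), property (b) for the copies, and the fact that $R$ is even. Together they show that $R(y_{i-1}+\Xi^i)$ is an integer at the starting time of each copy. Outside $\widetilde N^r$ we have $y_{i-1+t}=y_{i-1}+\Xi_t^i$. There, by periodicity, $G_k(Ry)$ equals $G_k$ evaluated along the unscaled path of the current copy.

Now take for $\phi^r$ the integrand in (d). The upper limit of the new left-hand side of (d) is at most
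\begin{equation*}
e^{-k\lambda^2/2}\cdot\frac13\sum_{i=1}^3\E\int_0^1e^{-\lambda\sin2\pi(y_{i-1}+\Xi_t^i)}dt\leq e^{-k\lambda^2/2}(1-\lambda^2)<e^{-(k+1)\lambda^2/2}.
\end{equation*}
Here we used (\ref{bias}) and the inequality $e^{-x}\leq1-x+x^2$ for $|x|\leq1$.

For (e), let $r\geq1$ and split $\widetilde Q^r$ into the contributions of the copies and of the new corrections. By (\ref{A}) and Hoeffding's lemma,
\begin{equation*}
\E\exp\{A/(Mm)\}\leq\exp\{a_\infty/(Mm)+M^{-2}\}.
\end{equation*}
Taking $\phi^r=(Q^r)^q$, we find that the limiting $L^q$ norm of the first contribution is at most
\begin{equation*}
b:=qMm\exp\{a_\infty/(qMm)+(2k+1)/M^2\}.
\end{equation*}
That of the second is at most $M^2r(2\eta)^{1/q}\leq m^{-3}\leq b/M^2$, for large $m$. Since $1+M^{-2}<\exp(M^{-2})$, Minkowski's inequality gives (e).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Take a scheme of depth $K$, after round $M$. Let $S=\{x:G_K(x)>K\lambda/4\}$. This set has period $1$. Since $\int_0^1G_K^2=K/2$, we have $|S\cap[0,1]|\leq8/(K\lambda^2)$. By (a), (c), (d) and Markov's inequality,
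\begin{equation*}
\Av[\one_{S^c}(B+Z^M)]\leq\frac{81}m+e^{-K\lambda^2/4}.
\end{equation*}
Note that $K\lambda^2=c_1^2m/400$.

Now divide time by $3$ and space by $\sqrt{3\Lambda}$. Then $B$ becomes a standard Brownian motion on $[0,1]$, and $Z^M$ becomes a rearranged martingale $Z$. The process $Q^M$ is divided by $\Lambda$, so (e) gives $(\E\int_0^1Q^q_t\,dt)^{1/q}\leq5q/m$. In particular $\E(B_t+Z_t)^2\leq2$ for large $m$.

In the definition of $\alpha$, take the intersection of the rescaled set $S$ with $[-m^{1/3},m^{1/3}]$. We get
\begin{equation*}
\E\,\alpha(\mu_{B+Z})\leq\frac{81}m+e^{-K\lambda^2/4}+\frac2{m^{2/3}}+\frac{8(2m^{1/3}+2)}{K\lambda^2}.
\end{equation*}
Both bounds tend to zero as $m\to\infty$.
\end{proof}

\section{Skorohod integrals with singular occupation measure}

We can now show that the second derivative cannot be dropped from Theorem \ref{T1}, however integrable the first one is.

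\begin{theorem}\label{T2}
Let $\LL$ be one of the spaces $\LL^{1,p}$, $2\leq p<\infty$, or the Fr\'echet space $\bigcap_{p<\infty}\LL^{1,p}$. There is a dense $G_\delta$ subset of $\LL$ whose elements $u$ have the following properties:
\begin{description}
\item[(i)] $u_t(\omega)\neq0$ for $dt\otimes d\PP$-almost every $(t,\omega)$;
\item[(ii)] almost surely, $\mu_{Y^u}$ is singular with respect to Lebesgue measure.
\end{description}
For such $u$, the measure (\ref{nu}) is a.s. non-zero and singular, so $Y^u$ has no local time.
\end{theorem}

The link with Section 4 is that every rearranged martingale can be imitated by a Skorohod integral, with $\|Du_t\|^2$ in the role of $Q_t$.

\begin{lemma}\label{L4}
Let $p\geq2$ and $\varepsilon>0$. There is a step process $w$ with smooth coefficients such that $\|w\|_{1,p}\leq\varepsilon$ and $\E\,\alpha(\mu_{X+Y^w})\leq\varepsilon$.
\end{lemma}

\begin{proof}
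Take $Z$ as in Proposition \ref{P2}, with $q=p/2$ and with both quantities strictly smaller than $\min(\varepsilon^p,\varepsilon)$. Only the joint law of $B$ and $(d_j)$ matters. Using conditional quantiles, we may assume that
\begin{equation*}
d_j=f_j(B,U_1,\dots,U_j).
\end{equation*}
Here the $U_j$ are independent, uniform on $\R/\Z$ and independent of $B$, and $f_j$ has mean zero in its last variable.

We may also assume that $f_j$ is a trigonometric polynomial in the $U$'s, whose coefficients are smooth functionals of $B$. Indeed, such functions are dense in $L^p$, the zero mean can be preserved, and $\alpha$ is upper semicontinuous. Let $\Phi_j$ be the trigonometric polynomial with $\partial_{U_j}\Phi_j=f_j$ and mean zero in $U_j$.

Choose orthonormal step functions $h_j$ with $h_j^2=|I_j|^{-1}\one_{I_j}$. To obtain $h_j$, cut $I_j$ into intervals on which $h_1,\dots,h_{j-1}$ are constant, and give opposite signs to the two halves of each. For a large integer $n$, put
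\begin{equation*}
U_j^n=n^jX(h_j)\bmod1,\qquad w^n_t=-\sum_jn^{-j}\,\Phi_j(X,U^n)\,h_j(t).
\end{equation*}
As $n\to\infty$, the pair $(X,U^n)$ converges in law to $(B,U)$. This follows from the Gaussian characteristic function, because $\|\sum_jk_jn^jh_j\|\to\infty$ for every non-zero integer vector $(k_j)$.

The function $\Phi_j$ does not depend on $U_i$ for $i>j$. Therefore
\begin{equation*}
D\big(n^{-j}\Phi_j(X,U^n)\big)=f_j(X,U^n)\,h_j+O(1/n)
\end{equation*}
in $L^2([0,1])$, uniformly on $\Omega$. It follows that $w^n=O(1/n)$ and
\begin{equation*}
\|Dw^n_t\|^2=\sum_jf_j(X,U^n)^2h_j(t)^2+O(1/n).
\end{equation*}
Hence $\|w^n\|_{1,p}^p\to\E\int_0^1Q_t^{p/2}dt$. Moreover, by (\ref{ip}),
\begin{equation*}
Y_t^{w^n}=\sum_jf_j(X,U^n)\int_0^th_j(s)^2ds+O\Big(\frac{1+\sup_s|X_s|}n\Big),
\end{equation*}
uniformly in $t$. Thus $X+Y^{w^n}$ converges in law to $B+Z$, for the uniform norm. By upper semicontinuity, $w=w^n$ has the required properties for large $n$.
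\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Psi(u)=\E\,\alpha(\mu_{Y^u})$. If $u_n\to u$ in $\LL$, then $Y^{u_n}\to Y^u$ in $L^2([0,1]\times\Omega)$, by (\ref{iso}). Passing to subsequences and using Fatou's lemma, we see that $\Psi$ is upper semicontinuous. Hence the sets $O_n=\{\Psi<1/n\}$ are open.

To show that they are dense, it suffices to approximate a process $u^\pi=\sum_JF_J\one_J$ of the form (\ref{upi}), in one given norm $\|\cdot\|_{1,p}$. Take $w$ as in Lemma \ref{L4}. Let $w^J$ be the same functional evaluated on $X^J$, and define
\begin{equation*}
v_{a+|J|t}=F_J\,w_t^J,\qquad J=[a,b]\in\pi,\quad t\in[0,1).
\end{equation*}
Since $w$ and $Dw$ are bounded, $v\in\LL$. Since $F_J$ is independent of $X^J$, we have $\|v\|_{1,p}\leq C_p\,\varepsilon\|u^\pi\|_{1,p}$.

By (\ref{frozen}) and (\ref{blow}), the process $Y=Y^{u^\pi+v}$ satisfies
\begin{equation*}
Y_{a+|J|t}=Y_a+F_J|J|^{1/2}\big(X^J_t+\delta^J(w^J\one_{[0,t]})\big).
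\end{equation*}
So its occupation measure on $J$ is $|J|$ times an affine image of a copy of $\mu_{X+Y^w}$, and this copy is independent of $F_J$. By the subadditivity of $\alpha$,
\begin{equation*}
\Psi(u^\pi+v)\leq\varepsilon\sum_{J\in\pi}(1+\E|F_J|).
\end{equation*}
Letting $\varepsilon\to0$ with $\pi$ fixed, we conclude that $O_n$ is dense.

The sets $O_n'=\{u:(dt\otimes d\PP)(u=0)<1/n\}$ are also open. They are dense, because $u+c\neq0$ almost everywhere for all but countably many constants $c$. By Baire's theorem, $\bigcap_n(O_n\cap O_n')$ is a dense $G_\delta$, and its elements satisfy (i) and (ii).
\end{proof}

\textbf{Remark --} Take $\LL=\bigcap_p\LL^{1,p}$ in Theorem \ref{T2}. By (\ref{meyer}) and Kolmogorov's criterion, $Y^u$ has a version which is H\"older continuous of every order less than $1/2$. Its quadratic variation $\int_0^tu_s^2ds$ is strictly increasing. Yet each of its paths, almost surely, spends almost all its time in a set of Lebesgue measure zero.

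\medskip

\textbf{Remark --} Theorems \ref{T1} and \ref{T2} settle the question on the scale $\LL^{k,p}$ with integer $k$. We do not know the critical order of differentiability among the fractional orders between $1$ and $2$.

\section*{References}

\begin{description}
\item Alberti, G. (1991). A Lusin type theorem for gradients. \textit{J. Funct. Anal.} \textbf{100}, 110--118.
\item Barlow, M.T. and Imkeller, P. (1992). On some sample path properties of Skorohod integral processes. \textit{S\'eminaire de Probabilit\'es XXVI}, Lecture Notes in Math. \textbf{1526}, 70--80.
\item Berman, S.M. (1969). Local times and sample function properties of stationary Gaussian processes. \textit{Trans. Amer. Math. Soc.} \textbf{137}, 277--299.
\item Bouleau, N. and Hirsch, F. (1991). \textit{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter.
\item Imkeller, P. (1992). Occupation densities for stochastic integral processes in the second Wiener chaos. \textit{Probab. Theory Related Fields} \textbf{91}, 1--24.
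\item Imkeller, P. (1993). Existence and continuity of occupation densities of stochastic integral processes. \textit{Ann. Probab.} \textbf{21}, 1050--1072.
\item Imkeller, P. and Nualart, D. (1994). Integration by parts on Wiener space and the existence of occupation densities. \textit{Ann. Probab.} \textbf{22}, 469--493.
\item Nualart, D. (2006). \textit{The Malliavin Calculus and Related Topics}, 2nd edition. Springer.
\item Nualart, D. and Pardoux, E. (1988). Stochastic calculus with anticipating integrands. \textit{Probab. Theory Related Fields} \textbf{78}, 535--581.
\item Olevskii, A.M. (1975). \textit{Fourier Series with Respect to General Orthogonal Systems}. Springer.
\item Peccati, G., Thieullen, M. and Tudor, C.A. (2006). Martingale structure of Skorohod integral processes. \textit{Ann. Probab.} \textbf{34}, 1217--1239. Statement numbers refer to arXiv:math/0502208.
\item Peres, Y. and Schlag, W. (2000). Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \textit{Duke Math. J.} \textbf{102}, 193--251.
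\item Tudor, C.A. (2004). Martingale-type stochastic calculus for anticipating integral processes. \textit{Bernoulli} \textbf{10}, 313--325.
\end{description}

\end{document}
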